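\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\In}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Hg}{\mathcal{H}}
\newcommand{\Dg}{\mathcal{D}}
\newcommand{\rel}{\mathrel{\theta}}

\begin{document}

\title[Congruences on Products: a Short Proof]{A Short Proof of the
Classification of Congruences on Direct Products of Transformation Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara\'ujo, Bentz and Gomes classified the congruences on $Q_m\times P_n$, where
each factor is a finite full transformation monoid, partial transformation
monoid or symmetric inverse monoid. We give a short, self-contained proof of
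their theorem that computes no principal congruences. The same argument covers
any finite number of factors: the congruences correspond to labellings of the
grid of ranks that obey three local rules.
\end{abstract}

\maketitle

\section{Introduction}

Write $\T_n$, $\PT_n$ and $\In_n$ for the monoids of total maps, partial maps
and injective partial maps of $X_n=\{1,\dots,n\}$. Their congruences were found
by Mal'cev \cite{Malcev}, \v Sutov \cite{Sutov} and Liber \cite{Liber},
respectively. The congruences on a product of two such monoids were classified
by Ara\'ujo, Bentz and Gomes \cite[Theorem 4.11 and Observation 4.12]{ABG}.
(We quote \cite{ABG} from its arXiv version of February 2016.)

The aim of this paper is to give a simpler proof of that classification
(Theorem \ref{th:two}). We obtain it as the case $k=2$ of a description of the
congruences on a product of $k$ such monoids (Theorem \ref{th:all}). An
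extension to $k$ factors is anticipated in \cite[Section 5]{ABG}, but is not
formulated there.

The proof in \cite{ABG} is the only earlier one we know. Starting from the
theorems for one factor, it determines the principal congruences of the product
in four cases. It then groups the $\Dg$-classes into ``dlocks'' of nine types,
whose shapes and positions are found in eight lemmas. The check that the
resulting conditions are sufficient is a further case analysis, left to the
reader. The later work \cite{EMRT,ER} develops general methods for building
congruences from ideals and normal subgroups, mainly for semigroups whose
ideals form a chain, which those of our products do not.

Our proof looks at one congruence class and one coordinate at a time. Either
the entries of the class in that coordinate are all $\Hg$-related, or the class
is closed under multiplication by the whole of the corresponding factor
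(Lemma~\ref{lm:absorb}). This dichotomy takes the place of both the principal
congruences and the analysis of dlocks. Both directions of the classification
are then proved without distinguishing types, which appear only at the end,
when we put the answer in the words of \cite{ABG}.

Several ingredients are borrowed. Freezing all coordinates but one, and
multiplying a related pair by an idempotent that fixes one of its members, are
the devices of \cite[Lemmas 3.1 and 3.6]{ABG}. Our free coordinates and blocks
correspond to the component type $F$ and the dlocks of that paper, and
Lemma~\ref{lm:maps}(3) is a uniform version of a step in the proof of
\cite[Theorem 3.11]{ABG}. Recording a congruence within $\Hg$-classes by normal
subgroups goes back to Mal'cev, and is done systematically in \cite{ER}.

Section \ref{s:pre} collects what we need about one factor. In Section
\ref{s:classes} we describe the classes of a congruence on a product, and in
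Section \ref{s:all} we determine all congruences. Section \ref{s:two}
specializes to two factors. An appendix proves the one fact we use about
congruences on a single factor, and we close with two problems.

\section{Preliminaries}\label{s:pre}

Let $Q_n$ be one of the non-trivial monoids $\T_n$ ($n\ge2$), $\PT_n$ or
$\In_n$ ($n\ge1$). Maps act on the right. The rank $|f|$ of $f$ is the size of
$\im f$, and $0^*$ denotes the least rank in the monoid at hand: $1$ for $\T_n$
and $0$ otherwise. Every subset of $X_n$ with at least $0^*$ points is the
image of a member of $Q_n$, and if $|z|=0^*$ then $fz=z$ for all $f$. A
\emph{transversal} of $f$ is a subset of $\dom f$ that $f$ maps bijectively
onto $\im f$.

Recall that $f\mathrel{\Hg}g$ means $Q_nf=Q_ng$ and $fQ_n=gQ_n$. We use the
following elementary facts \cite{GM}:
\begin{itemize}
\item $Q_n$ is regular, that is, $g\in gQ_ng$ for every $g$;
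\item $g\in Q_nf$ iff $\im g\subseteq\im f$, and $g\in Q_nfQ_n$ iff
$|g|\le|f|$;
\item $f\mathrel{\Hg}g$ iff the domains, kernels and images of $f$ and $g$
coincide.
\end{itemize}
If $\im f=\{p_1<\dots<p_i\}$ and $\sigma$ is in the symmetric group $S_i$, let
$f\cdot\sigma$ be $f$ followed by $p_j\mapsto p_{j\sigma}$. This is a right
action, and each member of the $\Hg$-class of $f$ equals $f\cdot\sigma$ for
exactly one $\sigma$. The group $S_0$ is trivial, and we write $1$ for any
trivial group.

\begin{lem}\label{lm:maps}
Let $f\in Q_n$ have rank $i$, let $\sigma\in S_i$, and put $g=f\cdot\sigma$.
\begin{enumerate}
\item Let $(f',g')$ be $(af,ag)$ or $(fa,ga)$, with $a\in Q_n$. Then
$|f'|=|g'|$. If this rank is $i$, then $g'=f'\cdot\sigma'$ for a conjugate
$\sigma'$ of $\sigma$ in $S_i$.
\item For all $h\in Q_n$ of rank $i$ and all $\tau\in S_i$, there are
$a,b\in Q_n$ with $afb=h$ and $agb=h\cdot\tau^{-1}\sigma\tau$.
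\item If $i>0^*$, there is $a\in Q_n$ such that $|af|=i-1$ and, in case
$\sigma\ne1$, also $\im af\ne\im ag$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\im f=\{p_1<\dots<p_i\}$.

(1) The ranks agree because $f$ and $g$ share their domain, kernel and image.
If $|af|=i$, then $\im af=\im f$, so $ag=(af)\cdot\sigma$. If $|fa|=i$, write
$\im fa=\{q_1<\dots<q_i\}$ and $p_ja=q_{j\tau}$ with $\tau\in S_i$. Then
$ga=(fa)\cdot\tau^{-1}\sigma\tau$.

(2) Let $\im h=\{q_1<\dots<q_i\}$, and take a permutation $b$ with
$p_jb=q_{j\tau}$ for all $j$. As $\im fb=\im h$, some $a$ has $afb=h$. Now
apply the two formulas from (1).

(3) Pick $j\le i$, with $j\sigma\ne j$ if $\sigma\ne1$. From a transversal of
$f$ delete the point sent to $p_j$, and let $a$ have the remaining set as its
image. Then $\im af=\im f\setminus\{p_j\}$ and
$\im ag=\im f\setminus\{p_{j\sigma}\}$.
\end{proof}

The next statement is part of the classical theorems
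\cite{Malcev,Sutov,Liber}. A direct proof is given in the appendix.

\begin{lem}\label{lm:one}
Each class of a congruence on $Q_n$ is an ideal or lies in an $\Hg$-class.
\end{lem}

\section{Congruence classes in $M_1\times\dots\times M_k$}\label{s:classes}

Let $M=M_1\times\dots\times M_k$, where each $M_t$ is a non-trivial monoid
$\T_{n_t}$, $\PT_{n_t}$ or $\In_{n_t}$. We identify $M_t$ with the submonoid of
tuples whose other entries are identity maps; these submonoids generate $M$.
The rank of $x\in M$ is $|x|=(|x_1|,\dots,|x_k|)$. The ranks form the grid
$R=\prod_t\{0^*,\dots,n_t\}$, ordered coordinatewise, and $y\in MxM$ iff
$|y|\le|x|$. Thus $R$ indexes the $\Dg$-classes of $M$.

In this section $\theta$ is a fixed congruence on $M$. Call a coordinate $t$
\emph{free} in a $\theta$-class $C$ if there are $x,y\in C$ with
$(x_t,y_t)\notin\Hg$.

\begin{lem}\label{lm:absorb}
If $t$ is free in $C$, then $aC\subseteq C$ and $Ca\subseteq C$ for all
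$a\in M_t$.
\end{lem}

\begin{proof}
Take $x,y\in C$ such that $f=x_t$ and $g=y_t$ are not $\Hg$-related. After
exchanging $x$ and $y$ if necessary, $f\notin M_tg$ or $f\notin gM_t$. We treat
the first case; the second is its left-right dual. By regularity there is
$e\in M_tg$ with $ge=g$. Then
\[
xe\rel ye=y\rel x,
\]
and $(f,fe)\notin\Hg$ because $fe\in M_tg$.

Let $x[h]$ be $x$ with its $t$-th entry replaced by $h$. The pairs $(h,h')$
with $x[h]\rel x[h']$ form a congruence on $M_t$, and it contains $(f,fe)$. By
Lemma~\ref{lm:one}, the class of $f$ in this congruence is an ideal. Hence
$ax=x[af]$ and $xa=x[fa]$ lie in $C$ for all $a\in M_t$. Since $\theta$ is a
congruence, the same holds for every member of $C$ in place of $x$.
\end{proof}

\begin{lem}\label{lm:free}
The set of coordinates free in the class of $x$ depends only on $r=|x|$.
Denoting it by $F_r$, we have:
\begin{enumerate}
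\item if $s\le r$, then $F_r\subseteq F_s$;
\item if $F_{|x|}=F_{|y|}$ and $x,y$ agree outside this set, then $x\rel y$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J_t$ be the union of the classes in which $t$ is free. Multiplication by
elements of $M_t$ preserves $J_t$, by Lemma \ref{lm:absorb}. So does
multiplication by elements of any other factor, since it changes no $t$-th
entry. Hence $MJ_tM\subseteq J_t$, which gives the first assertion and (1).

For (2), let $z\in M$ have entries of rank $0^*$ in the coordinates of
$F_{|x|}$ and identity maps elsewhere. Then $x\rel xz=yz\rel y$ by Lemma
\ref{lm:absorb}.
\end{proof}

Regard $S_i$ as a subgroup of $S_n$ for $i\le n$. For $r\in R$ and
$F\subseteq\{1,\dots,k\}$, put
\[
S(r,F)=\{\sigma\in S_{r_1}\times\dots\times S_{r_k}\mid
\sigma_t=1\text{ for all }t\in F\}.
\]
This group acts coordinatewise on the elements of rank $r$.

\begin{lem}\label{lm:groups}
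There are normal subgroups $N_r\unlhd S(r,F_r)$, for $r\in R$, such that for
all $x,y\in M$,
\begin{equation}\label{eq:rel}\tag{$*$}
x\rel y\iff
\begin{cases}
F_{|x|}=F_{|y|},\text{ and for some }\sigma\in N_{|x|},\\
y\text{ agrees with }x\cdot\sigma\text{ outside }F_{|x|}.
\end{cases}
\end{equation}
\end{lem}

\begin{proof}
For $x$ of rank $r$, let $N(x)=\{\sigma\in S(r,F_r)\mid x\rel x\cdot\sigma\}$.
Lemma \ref{lm:maps}(2), applied in each coordinate, gives
$\tau^{-1}N(x)\tau\subseteq N(x')$ whenever $|x'|=r$ and $\tau\in S(r,F_r)$.
So $N_r:=N(x)$ depends only on $r$ and is closed under conjugation. It is a
subgroup, since $x\rel x\cdot\sigma\rel(x\cdot\sigma)\cdot\tau$ for
$\sigma,\tau\in N_r$.

Either side of \eqref{eq:rel} implies that $F_{|y|}=F_r$ and that
$x_t\mathrel{\Hg}y_t$ for all $t\notin F_r$. In that case $y$ agrees with
$x\cdot\sigma$ outside $F_r$ for exactly one $\sigma\in S(r,F_r)$, and
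$y\rel x\cdot\sigma$ by Lemma \ref{lm:free}(2). Hence $x\rel y$ iff
$\sigma\in N_r$.
\end{proof}

\section{The structure of all congruences on $M_1\times\dots\times M_k$}
\label{s:all}

It remains to decide which families $(F_r,N_r)$ occur. Let $\pi_t$ be the
projection to coordinate $t$, and let $\sigma^F$ be the tuple $\sigma$ with its
entries in $F$ replaced by $1$. For $r,s\in R$, call $r\to s$ a
\emph{$t$-step} if $s$ is obtained from $r$ by subtracting $1$ from $r_t$.

\begin{df}
A \emph{labelling} assigns to each $r\in R$ a set $F_r\subseteq\{1,\dots,k\}$
and a group $N_r\unlhd S(r,F_r)$. It is \emph{admissible} if, for every $t$ and
every $t$-step $r\to s$:
\begin{enumerate}
\item[(A1)] if $t\in F_r$, then $(F_s,N_s)=(F_r,N_r)$;
\item[(A2)] $F_r\subseteq F_s$, and $\sigma^{F_s}\in N_s$ for all
$\sigma\in N_r$;
\item[(A3)] if $\pi_t(N_r)\ne1$, then $t\in F_s$.
\end{enumerate}
Two ranks $r,s$ are in the same \emph{block} if $F_r=F_s$ and they agree
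outside this set. The labelling is \emph{reduced} if, whenever $t\in F_r$, some
$s$ in the block of $r$ has $s_t\ge1$.
\end{df}

Being reduced is only a normalization, which makes the labelling of a
congruence unique.

\begin{thm}\label{th:all}
For every admissible labelling, \eqref{eq:rel} defines a congruence on $M$.
Every congruence on $M$ arises in this way from exactly one reduced admissible
labelling.
\end{thm}

\begin{proof}
\emph{From a congruence to a labelling.} Given $\theta$, take the labelling of
Section \ref{s:classes}. It is reduced, because $\theta$-related elements have
ranks in the same block, and two maps that are not $\Hg$-related cannot both be
empty.

Let $r\to s$ be a $t$-step, $|x|=r$, $\sigma\in S(r,F_r)$ and
$y=x\cdot\sigma$. Choose $a\in M_t$ by Lemma \ref{lm:maps}(3) for the maps
$x_t$ and $y_t$, so that $|ax|=s$.

If $t\in F_r$, Lemma \ref{lm:absorb} gives $ax\rel x$ and
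$(ax)\cdot\sigma=ay\rel y$. So $F_s=F_r$, and $\sigma\in N_s$ iff
$\sigma\in N_r$. This is (A1).

Now let $t$ be arbitrary and $\sigma\in N_r$, so that $ax\rel ay$. If
$\sigma_t\ne1$, the $t$-th entries of $ax$ and $ay$ have different images, so
$t\in F_s$. This is (A3). If $\sigma_t=1$, these entries are equal. In both
cases $ay$ agrees with $(ax)\cdot\sigma^{F_s}$ outside $F_s$, so
$\sigma^{F_s}\in N_s$ by \eqref{eq:rel}. With Lemma \ref{lm:free}(1), this is
(A2).

\smallskip
\emph{From a labelling to a congruence.} Given an admissible labelling, define
$\theta$ by \eqref{eq:rel}. Note that
\begin{equation}\label{eq:same}\tag{$\dagger$}
\text{if $r$ and $s$ agree outside $F_r\cap F_s$, they have the same label,}
\end{equation}
since by (A1) the coordinates in $F_r\cap F_s$ can be lowered to $0^*$ without
changing either label. In particular $N_r$ is constant on each block, so
$\theta$ is an equivalence.

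Let $x\rel y$, witnessed by $\sigma\in N_r$, where $r=|x|$. Let $(x',y')$ be
$(ax,ay)$ or $(xa,ya)$, with $a\in M_t$. As the factors generate $M$, it
suffices to show that $x'\rel y'$. If $t\in F_r$, then (A1) gives
$x'\rel x\rel y\rel y'$. So let $t\notin F_r$, and put $s=|x'|$. By Lemma
\ref{lm:maps}(1), $s$ and $|y'|$ agree outside $F_r$.

If $s=r$, then $|y'|=|y|$. By the same lemma, $y'$ agrees with
$x'\cdot\sigma'$ outside $F_r$ for a conjugate $\sigma'$ of $\sigma$ in
$S(r,F_r)$. As $N_r$ is normal, $x'\rel y'$.

Otherwise $s$ is reached from $r$, and $|y'|$ from $|y|$, by one or more
$t$-steps. Iterating (A2) gives $\sigma^{F_s}\in N_s$ and
$F_r\subseteq F_s\cap F_{|y'|}$, so $F_{|y'|}=F_s$ by \eqref{eq:same}. If
$\sigma_t\ne1$, then $t\in F_s$ by (A3) and (A2). If $\sigma_t=1$, then
$x'_t=y'_t$. In both cases $y'$ agrees with $x'\cdot\sigma^{F_s}$ outside
$F_s$, so $x'\rel y'$.

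\smallskip
\emph{Uniqueness.} Let $\theta$ come from a reduced admissible labelling, and
let $|x|=r$. By \eqref{eq:rel}, no $t\notin F_r$ is free in the class of $x$.
If $t\in F_r$, this class contains some $y$ with $|y_t|\ge1$, as the labelling
is reduced. By (A1) we may replace $y_t$ by any map of rank at most $1$ without
leaving the class. These maps are not all $\Hg$-related, so $t$ is free. Thus
$\theta$ determines $F_r$, and then also
$N_r=\{\sigma\in S(r,F_r)\mid x\rel x\cdot\sigma\}$.
\end{proof}

\section{Products of two transformation monoids}\label{s:two}

We now write out Theorem \ref{th:all} for $k=2$. Put
$L(i,j)=\{i\}\times\{0^*,\dots,j\}$. A \emph{typed partition} is a partition of
$R$ in which each part $B$ carries a \emph{type}, a word of two letters from
$\{F,\Hg,\varepsilon\}$, and, unless the type is $FF$, a group $N_B$. The
\emph{mirror image} of a statement is obtained by exchanging the two
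coordinates.

\begin{thm}[Ara\'ujo, Bentz and Gomes]\label{th:two}
Let $Q,P\in\{\T,\PT,\In\}$, with $Q_m$ and $P_n$ non-trivial. Consider a typed
partition satisfying the following conditions and their mirror images.
\begin{enumerate}
\item[(a)] At most one part has type $FF$. It is downward closed, and neither
coordinate is identically $0$ on it.
\item[(b)] A part $B$ of type $\Hg F$ or $\varepsilon F$ is a set $L(i,j)$ with
$j\ge1$, and $N_B\unlhd S_i$. The type is $\Hg F$ iff $N_B\ne1$.
\item[(c)] A part $B$ whose type has no letter $F$ is a single point $(i,j)$,
and $N_B\unlhd S_i\times S_j$. The $t$-th letter is $\Hg$ iff
$\pi_t(N_B)\ne1$.
\item[(d)] At most one part has type $\Hg F$. If it is $L(i,j)$, then a part of
type $FF$ contains $L(i',j)$ for all $0^*\le i'<i$.
\item[(e)] The parts of type $\varepsilon F$ are sets $L(i,j_i)$, where $i$
runs over a possibly empty interval and $j_i$ is non-increasing in $i$. If the
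interval has least element $i'>0^*$, then $L(i'-1,j_{i'})$ lies in a part of
type $\Hg F$ or $FF$.
\item[(f)] If $B=\{(i,j)\}$ has type $\Hg\Hg$, then the part $B'$ containing
$(i,j-1)$ has type $FF$, or has type $\Hg F$ with
$\pi_1(N_B)\subseteq N_{B'}$.
\item[(g)] Let $B=\{(i,j)\}$ have type $\varepsilon\Hg$, with $N_B=1\times N'$.
Then the part containing $(i,j-1)$ has second letter $F$. If $i>0^*$, then the
part $B'$ containing $(i-1,j)$ has second letter $F$, or has type $F\Hg$ with
$N'\subseteq N_{B'}$, or has type $\Hg\Hg$ or $\varepsilon\Hg$ with
$1\times N'\subseteq N_{B'}$.
\end{enumerate}
Let $(f,g)\rel(f',g')$ mean that the two ranks lie in the same part $B$ and
\begin{enumerate}
\item[(i)] $B$ has type $FF$; or
\item[(ii)] $B$ has type $\Hg F$ or $\varepsilon F$, and $f'\in f\cdot N_B$; or
\item[(iii)] $B$ has type $F\Hg$ or $F\varepsilon$, and $g'\in g\cdot N_B$; or
\item[(iv)] the type of $B$ has no letter $F$, and $(f',g')\in(f,g)\cdot N_B$.
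\end{enumerate}
Then $\theta$ is a congruence, and all congruences on $Q_m\times P_n$ are of
this form.
\end{thm}

With their mirror images, (a)--(g) are, in order, conditions (1), (2)--(3),
(8), (4)--(5), (6)--(7), (9) and (10)--(11) of \cite[Theorem 4.11]{ABG}. The
requirement there that a letter $\Hg$ occur only at ranks at least $2$ is
automatic, since $S_0$ and $S_1$ are trivial. Other orderings of the images,
which \cite{ABG} allows, give the same $\theta$ because the groups $N_B$ are
normal.

\begin{proof}
Take a reduced labelling satisfying (A1). By \eqref{eq:same} it is constant on
blocks, and we make the blocks into a typed partition. The $t$-th letter of the
block $B$ of $r$ is $F$ if $t\in F_r$, is $\Hg$ if $\pi_t(N_r)\ne1$, and is
$\varepsilon$ otherwise. The group $N_B$ is $N_r$ with the coordinates in $F_r$
omitted. As $B$ is closed under lowering those coordinates, and the labelling
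is reduced, (a)--(c) and their mirror images hold.

Conversely, a typed partition with these properties gives a labelling by the
same dictionary. Its blocks are the parts, because two sets $L(i,j)$ and
$L(i,j')$ always meet, and it is reduced and satisfies (A1). Under this
correspondence (i)--(iv) become \eqref{eq:rel}.

By Theorem \ref{th:all}, it remains to see that the rules (A2) and (A3) amount
to (d)--(g) and their mirror images. The rules ask nothing of a step in a
coordinate with letter $F$, or of a step from a part of type
$\varepsilon\varepsilon$. Up to mirror image, the other steps start in a part
$B$ of one of four types.

\emph{Type $\Hg F$, $B=L(i,j)$.} The rules say that $F_s=\{1,2\}$ for all
$s\in L(i-1,j)$. By (a), this is the inclusion in (d). It makes $i$ the least
index with $(i,0^*)$ outside the part of type $FF$, so the uniqueness in (d)
follows.

\emph{Type $\varepsilon F$, $B=L(i,j)$, $i>0^*$.} The rules say that
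$2\in F_s$ for all $s\in L(i-1,j)$, that is, $L(i-1,j)$ lies in a part $B'$ of
type $\varepsilon F$, $\Hg F$ or $FF$. This follows from (e). Conversely, if it
holds for all such $B$, and (d) holds, then so does (e). Indeed, if $B'$ has
type $\varepsilon F$, it is $L(i-1,j')$ with $j'\ge j$. Otherwise (a) and (d)
show that no part of type $\varepsilon F$ has first coordinate less than $i$.

\emph{Type $\Hg\Hg$, $B=\{(i,j)\}$.} For $s=(i,j-1)$ the rules say that
$2\in F_s$, and that either $1\in F_s$ or $\pi_1(N_B)\times1\subseteq N_s$. The
last inclusion forces the first letter at $s$ to be $\Hg$. This is (f), and the
step to $(i-1,j)$ gives its mirror image.

\emph{Type $\varepsilon\Hg$, $B=\{(i,j)\}$, $N_B=1\times N'$.} For $s=(i,j-1)$
the rules say just that $2\in F_s$. For $s=(i-1,j)$ they say that either
$2\in F_s$ or $1\times N'\subseteq N_s$. The last inclusion forces the second
letter at $s$ to be $\Hg$. This is (g).
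\end{proof}

\section*{Appendix}

We prove Lemma \ref{lm:one} by the classical method (compare
\cite[Section 6.3]{GM}), which rests on the fact that no multiplication can
move just one member of a related pair into a given class.

\begin{proof}[Proof of Lemma \ref{lm:one}]
Let $\rho$ be a congruence on $Q_n$, which we may assume is not equality. The
maps of rank $0^*$ lie in one class $Z$. This needs proof only for $\T_n$.
There, take $f\mathrel{\rho}g$ and a point $p$ with $pf\ne pg$, and let $c$ be
the constant map with value $p$. As $h$ varies, $(cfh,cgh)$ runs over all pairs
of constant maps.

A class containing an ideal is an ideal, so $Z=\{h\mid |h|<l\}$ for some
$l>0^*$. Let $f\mathrel{\rho}g$ with $f,g\notin Z$. We show that
$f\mathrel{\Hg}g$.

Given $p\in\im f$, choose $Y$ of size $l$ with $p\in Y\subseteq\im f$. Let $b$
be the identity on $Y$; in the case of $\T_n$, where $l\ge2$, extend it by
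sending all other points into $Y\setminus\{p\}$. Then $fb\notin Z$, so
$gb\notin Z$. Hence $\im gb=Y$, and therefore $p\in\im g$. By symmetry, related
maps outside $Z$ have equal images.

Next, let $W$ be a transversal of $f$ and let $\im a=W$. Then $af\notin Z$, so
$\im ag=\im af=\im f=\im g$, and $W$ is a transversal of $g$. By symmetry, $f$
and $g$ have the same transversals. The domain of a map is the union of its
transversals, and two distinct points of the domain have different images iff
some transversal contains both. So $f$ and $g$ also have the same domain and
kernel.
\end{proof}

\section{Problems}

Lemma \ref{lm:absorb} uses only regularity and Lemma \ref{lm:one}. Both hold
for the monoid of all $n\times n$ matrices over a field \cite{Malcev2}. Rule
(A3) does not carry over, because a matrix and a non-zero scalar multiple of it
remain $\Hg$-related when the rank drops. For two matrix factors, the principal
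congruences are determined in \cite{ABG}.

\begin{prob}
Find local rules, in the style of Theorem \ref{th:all}, that describe the
congruences on a finite product of full matrix monoids.
\end{prob}

For partition monoids, Lemma \ref{lm:one} itself fails \cite{EMRT}.

\begin{prob}
Find a substitute for Lemma \ref{lm:absorb} for products of partition monoids.
\end{prob}

\end{document}
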